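\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}

\title{A short proof of a bound on the directed diameter\\ of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Distances in a directed graph can be measured along the edge orientations or regardless of them,
	which gives the graph a directed and an undirected diameter. In 2023 Skresanov proved that a connected
	vertex-transitive graph with \( n \) vertices and undirected diameter \( d \) has directed diameter
	\( O(d^2 (\log n)^2) \), confirming a conjecture of Babai. We give a short self-contained proof, which also covers
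	relations of homogeneous coherent configurations. It yields the stronger bound \( 4d \log_2 n \), and so settles
	a second conjecture of Babai. The key point is that a random image of an edge is as likely to enter
	a given set of vertices as to leave it.
\end{abstract}

\section{Introduction}

Let \( \Gamma \) be a finite connected directed graph. Its directed diameter \( \diamd(\Gamma) \) is the least \( k \)
such that every vertex can be reached from every other one in at most \( k \) steps along the edges.
If steps against the edge orientations are allowed as well, the least such \( k \) is the undirected diameter \( \diam(\Gamma) \).
All logarithms below are to base~2.

For a Cayley graph, comparing the two diameters amounts to asking how much longer words in the generators of a group
must be when inverses are forbidden. The question matters because diameter bounds for groups, such as those sought in
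Babai's conjecture on finite simple groups~\cite[Conjecture~1.7]{babaiSeress}, are usually obtained with inverses at hand.
Babai~\cite[Theorem~1.4]{euler} showed that a connected Cayley graph of order \( n \) satisfies
\( \diamd(\Gamma) = O(\diam(\Gamma)^2 (\log n)^3) \). He also obtained the bound \( O(\diam(\Gamma) \cdot k \log n) \) for
vertex-transitive graphs of outdegree \( k \), and \( O(\diam(\Gamma) \log n) \) in the edge-transitive
case~\cite[Theorems~1.1 and~1.5]{euler}. His conjecture~\cite[Conjecture~6.1]{euler} that some polynomial in \( \diam(\Gamma) \)
and \( \log n \) works for all vertex-transitive graphs was proved by Skresanov.

\begin{proposition}[{\cite[Theorem~1.2]{skr}}]\label{old}
	Every connected vertex-transitive graph \( \Gamma \) of order \( n \) satisfies
	\( \diamd(\Gamma) = O(\diam(\Gamma)^2 (\log n)^2) \).
\end{proposition}

The proof in~\cite{skr} first bounds the expansion of the symmetrized graph by counting geodesics. It then transfers
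this expansion to a suitable power of \( \Gamma \) by means of a Ruzsa triangle inequality for graphs, and finally iterates.
The transfer and the iteration each cost a factor of \( \diam(\Gamma) \log n \). This leaves a sharper conjecture of Babai,
recorded in~\cite[Section~4]{skr} as open even for Cayley graphs:%
\medskip

\noindent
\cite[Conjecture~6.3]{euler} \emph{There is an absolute constant \( C \) such that
\( \diamd(\Gamma) = O(\diam(\Gamma) (\log n)^C) \) for all connected vertex-transitive graphs \( \Gamma \) of order \( n \).}
\medskip

We give a simpler proof of Proposition~\ref{old}, which also establishes this conjecture with \( C = 1 \).

\begin{theorem}\label{main}
	Every connected vertex-transitive graph \( \Gamma \) of order \( n \) satisfies
	\[ \diamd(\Gamma) \leq 4 \diam(\Gamma) \log n. \]
\end{theorem}

Skresanov proved his bound more generally for connected relations of homogeneous coherent
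configurations~\cite[Theorem~4.1]{skr}. Ours holds in the same generality (Theorem~\ref{mainS}).

The proof needs neither the count of geodesics nor the transfer step, and it relies on no outside results.
We show directly that a set \( T \) of at most \( n/2 \) vertices has at least \( |T|/(2\diam(\Gamma)) \) \emph{out-neighbors}
outside \( T \), although \( \diam(\Gamma) \) is the \emph{undirected} diameter. The theorem then follows by growing two balls until they meet.

The ingredients have clear precedents. Deriving expansion from the diameter by averaging over a group goes back to
Aldous~\cite{aldous}, Babai~\cite{local}, and Babai and Szegedy~\cite{szegedy}, who treated undirected graphs.
Buci\'c, Hendrey, Mohar, Steiner and Yepremyan~\cite[Lemma~2.2]{cycles} adapted Babai's argument to directed graphs.
Their expansion bound is the closest to ours that we know of, but it involves the directed diameter, and so does not give an upper bound on that diameter.
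Babai~\cite{euler} already combined ball growing with the fact that in an Eulerian graph equally many edges enter and leave any set.
Our contribution is to use this balance inside the averaging argument, for each orbit of edges separately.
A step against an edge then costs the same as a step along it, and no factor depending on the degree appears.

Section~\ref{pre} fixes the notation. Section~\ref{secExp} contains the expansion bound, first for vertex-transitive graphs
(Proposition~\ref{expand}) and then for coherent configurations (Proposition~\ref{expandS}).
In Section~\ref{prMain} we deduce the diameter bound. A reader interested only in Theorem~\ref{main} may skip everything about coherent configurations.

\section{Preliminaries}\label{pre}

Throughout, \( \Omega \) is a set of \( n \geq 2 \) points (for \( n = 1 \) both diameters are zero).
As in~\cite{skr}, a \emph{graph} on \( \Omega \) is a relation \( a \subseteq \Omega \times \Omega \), and \( a^* \) is the graph
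obtained by reversing all its edges. We call \( a \) \emph{connected} if any two points are joined by a path in \( a \cup a^* \),
and \emph{vertex-transitive} if its automorphism group is transitive on \( \Omega \).
The graphs \( a \) and \( a^* \) have the same automorphisms and the same undirected diameter.
The \emph{out-boundary} of \( T \subseteq \Omega \) is
\[ \partial_a(T) = \{ \beta \in \Omega \setminus T \mid (\alpha, \beta) \in a \text{ for some } \alpha \in T \}. \]

A homogeneous coherent configuration, or \emph{scheme}, is a pair \( (\Omega, S) \), where \( S \) partitions
\( \Omega \times \Omega \) into nonempty \emph{basis relations} subject to three axioms:
\begin{enumerate}
	\item[(S1)] the diagonal \( 1_\Omega \) of \( \Omega \times \Omega \) belongs to \( S \);
	\item[(S2)] \( r^* \in S \) for all \( r \in S \);
	\item[(S3)] for all \( r, s, t \in S \) there is a number \( c_{rs}^t \) such that for every \( (x, z) \in t \)
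		exactly \( c_{rs}^t \) points \( y \) satisfy \( (x, y) \in r \) and \( (y, z) \in s \).
\end{enumerate}
We write \( S^\cup \) for the family of unions of basis relations; by (S2), it contains \( a^* \) whenever it contains \( a \).
In a basis relation \( r \), every point has outdegree \( c_{rr^*}^{1_\Omega} \) and indegree \( c_{r^*r}^{1_\Omega} \).
Consequently, each end of a uniformly random edge of \( r \) is uniformly distributed on \( \Omega \).

\section{Expansion in directed graphs}\label{secExp}

To a set \( T \subseteq \Omega \) we attach a pseudometric on \( \Omega \) in which every edge has length at most \( |\partial_a(T)|/n \),
while the average distance depends only on \( |T| \) and \( n \). Comparing the two gives the expansion bound.

\begin{proposition}\label{expand}
	If \( a \) is a connected vertex-transitive graph on \( \Omega \), then every \( T \subseteq \Omega \) satisfies
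	\[ |\partial_a(T)| \geq \frac{|T|}{\diam(a)} \left( 1 - \frac{|T|}{n} \right). \tag{\(\star\)} \]
\end{proposition}
\begin{proof}
	Let \( g \) be a uniformly random automorphism of \( a \). By transitivity, the image \( \alpha^g \) of any point \( \alpha \)
	is uniformly distributed on \( \Omega \). For \( \alpha, \beta \in \Omega \) put
	\[ \rho(\alpha, \beta) = \Pr[\alpha^g \in T,\ \beta^g \notin T]. \]
	This function vanishes on the diagonal and has the following properties.
	\begin{enumerate}
		\item[(1)] \( \rho(\alpha, \beta) = \rho(\beta, \alpha) \).
			Indeed, both sides equal \( |T|/n - \Pr[\alpha^g \in T,\ \beta^g \in T] \).
		\item[(2)] \( \rho(\alpha, \gamma) \leq \rho(\alpha, \beta) + \rho(\beta, \gamma) \).
			Indeed, if the sequence \( \alpha^g, \beta^g, \gamma^g \) starts in \( T \) and ends outside \( T \),
			then one of its two steps leaves \( T \).
		\item[(3)] \( \rho(\alpha, \beta) \leq |\partial_a(T)|/n \) for \( (\alpha, \beta) \in a \).
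			Indeed, \( (\alpha^g, \beta^g) \) is an edge of \( a \), and if it leaves \( T \), then \( \beta^g \in \partial_a(T) \).
		\item[(4)] \( \sum_{\alpha, \beta \in \Omega} \rho(\alpha, \beta) = |T|(n - |T|) \).
			Indeed, every \( g \) maps exactly this many pairs into \( T \times (\Omega \setminus T) \).
	\end{enumerate}
	Any two points are joined by a path in \( a \cup a^* \) with at most \( \diam(a) \) edges. By (1) and (3), the value of \( \rho \)
	on each of these edges is at most \( |\partial_a(T)|/n \), so (2) gives \( \rho(\alpha, \beta) \leq \diam(a) \cdot |\partial_a(T)|/n \)
	for all \( \alpha, \beta \in \Omega \). Summing over the \( n^2 \) pairs and using (4), we get
	\( |T|(n - |T|) \leq n \cdot \diam(a) \cdot |\partial_a(T)| \), which is~(\(\star\)).
\end{proof}

The pair \( (\alpha^g, \beta^g) \) above is a uniformly random element of the orbit of \( (\alpha, \beta) \).
In a scheme, basis relations take the place of orbits.

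\begin{proposition}\label{expandS}
	If \( (\Omega, S) \) is a scheme and \( a \in S^\cup \) is connected, then every \( T \subseteq \Omega \) satisfies~\textup{(\(\star\))}.
\end{proposition}
\begin{proof}
	Given \( \alpha, \beta \in \Omega \), let \( r \) be the basis relation containing \( (\alpha, \beta) \), choose \( (x, y) \in r \)
	uniformly at random, and put
	\[ \rho(\alpha, \beta) = \Pr[x \in T,\ y \notin T]. \]
	By (S1), \( \rho \) vanishes on the diagonal, so it suffices to check properties (1)--(4).

	Recall that \( x \) and \( y \) are both uniform on \( \Omega \). As \( (y, x) \) is uniform on the basis relation \( r^* \)
	containing \( (\beta, \alpha) \), both sides of (1) equal \( |T|/n - \Pr[x \in T,\ y \in T] \).
	If \( (\alpha, \beta) \in a \), then \( r \subseteq a \), so \( \rho(\alpha, \beta) \leq \Pr[y \in \partial_a(T)] \), which is (3).
	The values of \( \rho \) on \( r \) add up to \( |r \cap (T \times (\Omega \setminus T))| \), and summing over \( r \in S \) gives (4).

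	For (2), let \( r, s, t \in S \) contain \( (\alpha, \beta) \), \( (\beta, \gamma) \), \( (\alpha, \gamma) \), respectively.
	Choose \( (x, y, z) \) uniformly among the triples with
	\[ (x, y) \in r, \qquad (y, z) \in s, \qquad (x, z) \in t; \]
	one such triple is \( (\alpha, \beta, \gamma) \). By (S3), each \( (x, y) \in r \) extends to exactly \( c_{ts^*}^r \) of these triples,
	each \( (y, z) \in s \) to exactly \( c_{r^*t}^s \), and each \( (x, z) \in t \) to exactly \( c_{rs}^t \).
	Hence the three pairs are uniform on \( r \), \( s \) and \( t \), respectively. If the sequence \( x, y, z \) starts in \( T \)
	and ends outside \( T \), then one of its two steps leaves \( T \), and taking probabilities gives (2).
\end{proof}

\section{Proof of the main result}\label{prMain}

We prove Theorem~\ref{main} together with its version for schemes.

\begin{theorem}\label{mainS}
	If \( (\Omega, S) \) is a scheme on \( n \) points, then every connected \( a \in S^\cup \) satisfies
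	\[ \diamd(a) \leq 4 \diam(a) \log n. \]
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainS}]
	Let \( a \) be the graph in either theorem, and put \( d = \diam(a) \) and \( k = 2d \lfloor \log n \rfloor \).
	By Proposition~\ref{expand} or~\ref{expandS}, inequality~(\(\star\)) holds for both \( a \) and \( a^* \).

	Fix \( \alpha, \beta \in \Omega \), and let \( B_i \) be the set of points reachable from \( \alpha \) by a directed path
	of length at most \( i \). Since \( B_{i+1} \) is the disjoint union of \( B_i \) and \( \partial_a(B_i) \), inequality~(\(\star\)) gives
	\( |B_{i+1}| \geq (1 + \frac{1}{2d}) |B_i| \) whenever \( |B_i| \leq n/2 \). If \( |B_k| \leq n/2 \), then this applies to all \( i < k \),
	and Bernoulli's inequality \( (1 + \frac{1}{2d})^{2d} \geq 2 \) yields
	\[ |B_k| \geq \left( 1 + \frac{1}{2d} \right)^{k} \geq 2^{\lfloor \log n \rfloor} > \frac{n}{2}, \]
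	a contradiction. Thus more than half of the points can be reached from \( \alpha \) in at most \( k \) steps.
	By the same argument for \( a^* \), more than half of the points can reach \( \beta \) in at most \( k \) steps.
	Some point has both properties, so the directed distance from \( \alpha \) to \( \beta \) is at most \( 2k \leq 4d \log n \).
\end{proof}

The factor \( \log n \) cannot be replaced by a constant, since Cayley graphs of undirected diameter at most~2 can have arbitrarily large
directed diameter~\cite[Corollary~5.2]{skr}. When \( aa^* = a^*a \), it can be replaced by \( O(\log \log n) \)~\cite[Proposition~3.4]{skr}.
We do not know the optimal dependence on \( n \) in general.

\end{document}
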